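# Simulating non-Markovian stochastic processes exactly at sublinear cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present exact algorithms for $N$ non-Markovian processes whose common inter-event time distribution may change arbitrarily after every event. For such systems, the approximate generalized Gillespie algorithm and the exact next reaction method both evaluate the distribution of order $N$ times per event. Our first algorithm accepts any continuous distribution and needs no bound on the hazard rate. It makes $O(\sqrt{N(M+1)})$ evaluations per event, where $M$ is the cumulative hazard between the youngest and the oldest process. We prove that this is optimal in the worst case for $1\le M\le N$, and that on every input the algorithm is within a logarithmic factor of the best exact one. Our second algorithm covers monotone hazard rates, such as those of the Weibull and gamma laws. It makes $O(\log r/\log\log r)$ evaluations where uniform rejection methods make at least $r$, and this is also optimal. For gene regulation with state-dependent Weibull delays, the simulation becomes exact and its cost falls from $\Omega^2$ to $\Omega\log\Omega$ in the system size $\Omega$.

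## I. Introduction

Transcription in cells, contagion in populations and human communication all proceed through discrete events separated by random waiting times. When these times are exponential, the Gillespie algorithm generates exact trajectories [1]. Often they are not, and the rate of a process depends on how long it has been waiting. It may also depend on the rest of the system, as when transcripts compete for resources.

Boguñá, Lafuerza, Toral and Serrano [2] gave an exact description of such dynamics and derived from it the non-Markovian Gillespie algorithm (nMGA). The nMGA is approximate and visits all $N$ processes at every event. Event queues are exact and fast when an event affects few processes [3–5], but their extensions to state-dependent delays must update every process whose law has changed [2,6]. The Laplace Gillespie algorithm is exact for mixtures of exponentials [7]. Rejection methods [8–12], most recently MOSAIC [12], avoid visiting all processes. They require an upper bound on the rates, and their cost is proportional to the ratio of that bound to the mean rate.

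In this paper, we show that the next event can be found exactly while ignoring most processes, for any continuous distribution and any coupling to the state. We give one algorithm for general distributions and a faster one for monotone rates. We apply them to epidemic spreading and to delayed reactions, and we assess them by proving lower bounds on the cost of every competing algorithm. The results are analytical, and we report no simulations.

## II. Non-Markovian stochastic simulation: Existing algorithms

Consider $N$ active processes, or *clocks*, with elapsed times, or *ages*, $t_1\ge\dots\ge t_N$. In state $x$, they share a survival probability $\Psi_x$. An event may change $x$ and may create, reset or remove clocks. We assume nothing about how $\Psi_x$ depends on $x$.

Between events we drop the subscript and write $\Lambda=-\ln\Psi$ for the cumulative hazard. Its derivative, when it exists, is the hazard rate $\lambda$. We require only that $\Psi$ be continuous, with $\Psi(t_1)>0$ and $\Psi(\infty)=0$. The inverse $\Lambda^{-1}(v)=\min\{u:\Lambda(u)\ge v\}$ then satisfies $\Lambda(\Lambda^{-1}(v))=v$, and $\Lambda^{-1}(v)>u$ exactly when $v>\Lambda(u)$.

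Define

$$C_i(s)=\Lambda(t_i+s)-\Lambda(t_i),\qquad H(s)=\sum_{i=1}^N C_i(s).\tag{1}$$

Clock $i$ fires when $C_i$ reaches an independent unit exponential variable. Hence no clock fires within a time $s$ with probability $e^{-H(s)}$, which is the exact solution of Ref. [2].

We allow an independent horizon $\theta\le\infty$, such as the time of the next Markovian reaction or the end of the run. One simulation step must return the smaller of $\theta$ and the first firing time, which we call $\tau$, together with the clock that fires, if any. Since $H$ at the first firing time is a unit exponential variable,

$$\langle H(\tau)\rangle\le1.\tag{2}$$

Several classes of clocks with different laws can be treated in turn, each taking the earliest time found so far as its horizon.

We call one evaluation of $\Lambda$, $\Lambda^{-1}$ or $\lambda$ a *call*, and we treat real arithmetic and uniform random numbers as exact. The nMGA approximates $H(s)$ by $s\sum_i\lambda(t_i)$, at a cost of $N$ calls. Drawing every firing time costs $2N$ calls. A rejection method that proposes clocks uniformly, under a valid common bound on their rates, makes on average at least

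$$r=N\left\langle\int_0^\tau\max_i\lambda(t_i+s)\,ds\right\rangle\tag{3}$$

proposals. By Eq. (2), $r\le N$.

## III. Exact simulation by search

Both of our algorithms represent the clocks by a planar Poisson process of unit intensity. Each point $p$ belongs to a clock and has a firing time $T(p)$. We find the smallest $T(p)$ by the best-first search of A\* sampling [13].

The plane is divided into *cells*, which are vertical strips $I\times(0,\infty)$. The points of a cell are examined from the bottom up. Each cell stores the height $y$ of its lowest unexamined point and a *key*, which is a lower bound on $T(p)$ for all its unexamined points. Below, $\xi$ denotes a fresh unit exponential variable.

1. Set the best time to the horizon. Create one cell $I$, with $y=\xi/|I|$, and compute its key.
2. Select the cell with the smallest key. If this key is not below the best time, return the best time and its clock.
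3. Otherwise *open* the cell: draw the horizontal position of its lowest unexamined point uniformly in $I$, compute $T(p)$, and update the best time and its clock.
4. Split the cell if the rules below require it. Give each resulting cell $I'$ the height $y+\xi/|I'|$ and a new key. Go to step 2.

Disjoint regions of a Poisson process are independent, so these steps generate its points with the correct law. When the search stops, no unexamined point can precede the best time. The output is therefore exact.

Two facts control the number $P$ of openings. First, *every opened cell has key at most $\tau$*. If the best time already equals $\tau$, this follows from step 2. If not, the winning point is unexamined, and its cell has key at most $\tau$. The inequality is strict when keys are strictly below all finite firing times in their cells.

Second, if a region $A(s)$ of the plane grows with $s$, then

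$$\langle\text{number of points in }A(\tau)\rangle\le\langle\text{area of }A(\tau)\rangle.\tag{4}$$

Indeed, the Mecke formula [14] equates the left side to the integral over $p$ of the probability that $p\in A(\tau)$ after a point is added at $p$. Adding a point cannot increase $\tau$.

### A. Arbitrary distributions

The main idea is to draw the age at which a firing occurs, and only then to look up the clock that reaches that age.

Let $b_k(u)$ be the age of the $k$th oldest clock among those younger than $u$, or $-\infty$ if there is none. We assign the point $(v,y)$ to the $\lceil y\rceil$th oldest clock younger than $u=\Lambda^{-1}(v)$, and set

$$T(v,y)=u-b_{\lceil y\rceil}(u).\tag{5}$$

Clock $i$ then owns a band of unit height above every $v>\Lambda(t_i)$, and the bands are disjoint. Its first point lies at $v=\Lambda(t_i)+\xi$, independently of the other clocks, as required.

We draw the firing time $\tau_1$ of the oldest clock separately and give its points $T=\infty$. The horizon becomes $\theta'=\min(\theta,\tau_1)$, so only ages in $(t_N,t_1+\theta']$ matter. The first cell is the image of this interval under $\Lambda$. Its width is

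$$m=\Lambda(t_1+\theta')-\Lambda(t_N)\le M+\xi_1,\qquad M=\Lambda(t_1)-\Lambda(t_N),$$

where $\xi_1$ is the variable that produced $\tau_1$. If $m=0$, no search is needed.

Every opened cell is halved, which takes one call to $\Lambda^{-1}$ [15]. Each cell thus corresponds to an age interval $J=(u,u']$, and its width is $\Lambda(J)=\Lambda(u')-\Lambda(u)$.

The keys rest on the fact that differences between ages do not change with time or with the state. For each $h\ge1$ with $2^h\le N$, we keep the ordered list of clocks divided into consecutive groups of between $2^h$ and $2^{h+1}$ members. The groups of level $h=0$ are single clocks. The *span* of a group is its largest age difference. Let $g_h(J)$ be the smallest span among groups of level $h$ lying in $[u,u')$, or $\infty$ if there is none. With $k=\lceil y\rceil$, we use

$$\text{key}=\min\{u-b_{\lceil k/2\rceil}(u),\ g_h(J)\},\qquad h=\max(0,\lfloor\log_2k\rfloor-3).\tag{6}$$

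This requires no calls and $O(\log N)$ operations (Appendix C).

To check that Eq. (6) is a strict lower bound, take an unexamined point with age $w\in J$ and finite $T$. Then $T\ge w-b_k(w)$. Consider the $k$ oldest clocks younger than $w$.

- If at least $\lceil k/2\rceil$ of them are younger than $u$, then $T>u-b_{\lceil k/2\rceil}(u)$.
- Otherwise, more than $k/2$ consecutive clocks among them lie in $[u,w)$. They contain a whole group of level $h$, because either $h=0$ or $k/2\ge2^{h+2}$. Its span is less than $T$.

The key is also nearly tight. Define

$$n_s(w)=\#\{i:t_i<w\le t_i+s\},\qquad\kappa_J(s)=\max_{w\in J}n_s(w).\tag{7}$$

Here $n_s(w)$ counts the clocks that reach age $w$ within a time $s$, so $H(s)=\int n_s\,d\Lambda$. Let $\kappa(s)$ be the maximum of $n_s$ over all ages.

Suppose the key is less than $s$. If the first term of Eq. (6) is responsible, then $n_s\ge k/2$ just above $u$. If the second is, then $n_s\ge2^h>k/16$ just above the oldest member of the group. Since opened cells have keys less than $\tau$, every opening satisfies

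$$y\le16\,\kappa_J(\tau).\tag{8}$$

**Result 1.** *For every continuous distribution and every set of ages, this algorithm is exact and makes at most $4+2P$ calls, where*

$$\langle P\rangle\le16\min\left\{1+\sqrt{N(M+1)},\ \langle m\,\kappa(\tau)\rangle\right\}.\tag{9}$$

The setup takes four calls and each opening takes two. To bound $P$, condition on $\theta$ and $\xi_1$, and consider the $2^d$ cells obtained by halving $d$ times. At most $2^d-1$ openings occur at smaller depths. Every other opening examines a new point in one of these cells. That point obeys Eq. (8) with the interval $J$ of this cell, because $\kappa_J$ grows with $J$. Equation (4) gives

$$\langle P\rangle\le2^d-1+16\Big\langle\sum_J\Lambda(J)\,\kappa_J(\tau)\Big\rangle.\tag{10}$$

The choice $d=0$ yields the second bound in Eq. (9).

For the first, note that $\kappa_J(s)$ is at most the number of clocks whose path $(t_i,t_i+s]$ meets $J$. A path contains all the intervals it meets, except at most two. Hence

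$$\sum_J\Lambda(J)\,\kappa_J(s)\le H(s)+2Nm\,2^{-d}.\tag{11}$$

Take the smallest $d\ge0$ with $2^d\ge4\sqrt{Nm}$. The right side of Eq. (10) is then at most $16\langle H(\tau)\rangle+16\sqrt{Nm}$. Averaging over $\theta$ and $\xi_1$, with Eq. (2) and $\langle\sqrt m\rangle\le\sqrt{M+1}$, completes the proof.

Notice that $M\le c\ln N$ whenever the oldest age has survival probability at least $N^{-c}$. If $M>N$, one can draw all firing times directly instead.

### B. Monotone hazard rates

Suppose now that $\lambda$ is monotone in the age, in a known direction that may depend on the state. The rate may be unbounded. Renumber the clocks starting from the end with the largest rate. Then $C_1(s)\ge\dots\ge C_N(s)$ for all $s$, and $r=N\langle C_1(\tau)\rangle$.

We assign the point $(z,y)$, with $0<z\le N$, to clock $i=\lceil z\rceil$, and set

$$T(z,y)=C_i^{-1}(y)=\Lambda^{-1}(\Lambda(t_i)+y)-t_i.$$

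The lowest point of each clock has a unit exponential height, as required. The key of a cell $(z,z']$ is $C_{\lfloor z\rfloor+1}^{-1}(y)$, which is a lower bound because of the ordering.

Let $z_k=N/k!$, $A_k=(0,z_k]$ and $B_k=(z_{k+1},z_k]$. The first cell is $A_1$. When $A_k$ is opened, it splits into $A_{k+1}$ and $B_k$. The cells $B_k$ are never split.

**Result 2.** *Let $k_*$ be the smallest positive integer with $k_*!\ge r$. This algorithm is exact and, without knowing $r$, achieves*

$$\langle P\rangle\le2k_*,\qquad\langle\text{calls}\rangle\le12k_*+2.\tag{12}$$

*For large $r$, $k_*\sim\ln r/\ln\ln r$.*

An opening of the cell $(z,z']$ has key at most $\tau$, so $y\le C_{\lfloor z\rfloor+1}(\tau)$. The function $f(z)=\langle C_{\lceil z\rceil}(\tau)\rangle$ is nonincreasing, and its integral is at most one by Eq. (2). By Eq. (4), the mean number of openings of $B_k$ is at most

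$$|B_k|\,\langle C_{\lfloor z_{k+1}\rfloor+1}(\tau)\rangle\le\frac{|B_k|}{|B_{k+1}|}\int_{B_{k+1}}f=\frac{k(k+2)}{k+1}\int_{B_{k+1}}f.$$

The prefactor is less than $k+1$, so the cells $B_k$ with $k<k_*$ contribute at most $k_*$ in total. The cells $A_k$ with $k<k_*$ contribute at most $k_*-1$. All other openings examine points of $A_{k_*}\times(0,C_1(\tau)]$, whose mean number is at most $r/k_*!\le1$. The first key takes two calls and each opening at most six, which proves Eq. (12).

Bookkeeping does not spoil this gain. When clocks are created with age zero, a step takes $O(\log(2+r))$ operations on average, including the calls. Creating or removing a clock takes constant amortized time, up to an inverse Ackermann factor (Appendix C).

Individual rates $\omega_i\lambda(t_i)$ are also allowed. Give clock $i$ an interval of length $\omega_i$ on the $z$ axis and replace $N$ by $\sum_i\omega_i$. The proof of Eq. (12) is unchanged.

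## IV. Epidemic spreading and delayed reactions as case studies

### A. Epidemics with global feedback

In the susceptible-infected-susceptible model with independent infections [2], each link between an infected and a susceptible node carries a Weibull clock, and each infected node carries a recovery clock. Let the shapes and scales of these laws be arbitrary functions of the prevalence. Every event then changes every rate and invalidates an event queue.

Weibull rates are monotone, so Result 2 applies to both classes of clocks. With $N$ clocks in total, each event is generated exactly with $O(\log N/\log\log N)$ calls on average, instead of $N$. Only the clocks at the affected node are created or removed. This holds whether a new link starts at age zero or inherits the age of its infected node, which are rules 1 and 2 of Ref. [2].

### B. Gene regulation with state-dependent delays

In the gene model of Ref. [2], transcription starts at a rate that depends on the number of proteins and never exceeds some $\rho$ proportional to the system size $\Omega$. It ends after a delay whose law depends on the state. Translation and degradation are first-order Markovian reactions, which supply the horizon.

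Fix the duration $t_{\max}$, and start with $O(\Omega)$ molecules and no transcription in progress. Initiations form a subset of a Poisson process of rate $\rho$, and the translations of each transcript form a subset of a Poisson process of constant rate. The number $n$ of steps therefore obeys $\langle n^2\rangle=O(\Omega^2)$.

For Weibull delays, Sec. III B and $r\le N\le n$ give $O(\Omega\log\Omega)$ operations for the whole run. The two algorithms compared in Ref. [2] both scale as $\Omega^2$.

Now let the delays have arbitrary continuous laws, subject only to $\Lambda_x(t_{\max})\le M_*$ in every state. Then $m\le M_*$ at every step. Divide time into bins of width $1/\rho$, and let $K$ be the largest number of points of the dominating Poisson process in one bin. A window of length $s$ meets at most $\rho s+2$ bins, so $\kappa(s)\le K(\rho s+2)$. The step lengths add up to $t_{\max}$, and Eq. (9) gives

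$$\Big\langle\sum_{\text{steps}}P\Big\rangle\le16M_*\langle K(\rho t_{\max}+2n)\rangle=O\!\left(M_*\,\Omega\,\frac{\ln\Omega}{\ln\ln\Omega}\right).\tag{13}$$

The last step uses the Cauchy–Schwarz inequality and $\Pr(K\ge k)\le\lceil\rho t_{\max}\rceil/k!$. The number of calls is thus nearly linear in $\Omega$, even if the rates have spikes that move unpredictably with the state.

## V. Assessment of the algorithms

### A. Lower bounds

Consider any randomized algorithm that knows the ages and learns about the distribution through calls. We set $\theta=\infty$ and let $s_j$ be the first time at which $H(s_j)=j$.

A call *touches* an age interval $J=(u,u']$ if it evaluates $\Lambda$ or $\lambda$ in $J$, or $\Lambda^{-1}$ in $(\Lambda(u),\Lambda(u')]$. One call touches at most one of several disjoint intervals.

Suppose that another law differs from $\Lambda$ only inside $J$ and raises $H(s)$ by at least 2. With the same random numbers, the algorithm behaves identically on the two laws until it touches $J$. If it is exact for both, then on the input $\Lambda$

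$$\Pr(\tau\ge s,\ J\text{ untouched})\le e^{-H(s)-2}.\tag{14}$$

If it is only accurate within total variation distance $1/10$, the same comparison at $s=s_1$ gives

$$\Pr(J\text{ touched})\ge e^{-1}-e^{-3}-\tfrac15>\tfrac1{10}.\tag{15}$$

Such a law can be built by moving all the hazard in $J$ to a subinterval on which $n_s$ is largest. For $\Lambda(J)<\infty$, this raises $H(s)$ by the *excess*

$$e_J(s)=\Lambda(J)\,\kappa_J(s)-\int_Jn_s\,d\Lambda.\tag{16}$$

Let $D(s)$ be the largest number of disjoint intervals with $e_J(s)\ge2$, and define

$$\mathcal D=1+\sum_{j\ge1}e^{-j}D(s_j).$$

**Result 3.** *On every input, any algorithm that is exact for all continuous distributions makes at least $0.3\,\mathcal D$ calls on average. The algorithm of Sec. III A makes at most $c\,\mathcal D\ln[N(M+2)]$ on average, where $c$ is a universal constant.*

For the lower bound, the event $s_j\le\tau<s_{j+1}$ has probability $e^{-j}(1-e^{-1})$. By Eq. (14), each of the $D(s_j)$ intervals is touched on a part of this event of probability at least $e^{-j}(1-e^{-1}-e^{-2})>0.49\,e^{-j}$. The events are disjoint, so the mean number of calls is at least $0.49(\mathcal D-1)$. At least one call is also needed, because two laws can confine $\tau$ to disjoint ranges. Together these give $0.3\,\mathcal D$. The upper bound is proved in Appendix A.

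In the worst case there is no logarithmic gap, as Appendix B shows.

**Result 4.** *For given $N$ and $M\ge1$, the optimal worst-case mean number of calls is of order $\min\{N,\sqrt{NM}\}$. For monotone rates with $r\le R$, where $3\le R\le N$, it is of order $\ln R/\ln\ln R$. Both lower bounds hold even if an error of $1/10$ in total variation is allowed.*

Thus accepting an approximation cannot improve the order of the worst-case cost.

### B. Comparison with other methods

The table gives the number of calls per event when every event changes the law.

| Method | Requirement | Exact | Calls per event |
|---|---|---|---|
| nMGA [2] | finite rates | no | $N$ |
| Next reaction [2,6] | $\Lambda$, $\Lambda^{-1}$ | yes | order $N$ |
| Uniform rejection [11,12] | bound on the rates | if the bound stays valid | at least $r$ |
| Sec. III A | $\Lambda$, $\Lambda^{-1}$ | yes | Eq. (9) |
| Sec. III B | $\Lambda$, $\Lambda^{-1}$, monotone rate | yes | $O(\log r/\log\log r)$ |

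The factor $r$ can be large in ordinary situations. Take ages $1/N,2/N,\dots,1$, no horizon, and $\Lambda(u)=u^\alpha$ with $\alpha<1$. Then $H(s)\le Ns$, so $\tau>1/N$ with probability at least $1/e$. The youngest clock alone gives $r\ge e^{-1}(2^\alpha-1)N^{1-\alpha}$. For the shape $\alpha=1/2$ used in Ref. [2], uniform rejection needs at least of order $\sqrt N$ proposals, whereas Sec. III B needs $O(\log N)$ operations.

The closest algorithmic results concern static distributions. Grouping by rank, and the resulting $\log N/\log\log N$ tradeoff, come from the work of Bringmann and Panagiotou on sorted probabilities [16]; see also Ref. [17]. Section III B extends this idea to rates that evolve during the waiting time, and replaces $N$ by $r$. Measuring the difficulty of an input by disjoint intervals that must be probed follows work on adaptive integration [18]. To our knowledge, the representation (5), the keys (6) and Results 1–4 are new.

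The results have limits. The clocks must fall into a few classes that share a law, up to the factors $\omega_i$ in the monotone case. The inverse $\Lambda^{-1}$ may itself require root finding. The lower bounds concern one step with a law known only through calls, so further information can help. When a tight bound on the rates is known, or the law changes slowly, rejection methods [9,12] may be faster.

## VI. Conclusions

Coupling the inter-event time distribution to the state of a system requires neither an approximation nor a visit to every process. Differences between ages are unaffected by changes of state, and they carry enough information to locate the next event with few evaluations of the distribution. The resulting algorithms are exact and have optimal worst-case order, and the general one is optimal on every input up to a logarithm. Whether that logarithm can be removed remains open.

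## Appendix A: Cost on every input

We prove the upper bound of Result 3.

The excess (16) is nonnegative, and the excess of a union of adjacent intervals is at least the sum of their excesses. For any finite sequence of adjacent intervals, it follows that

$$\sum_J\min\{e_J(s),2\}\le4D(s)+2.\tag{A1}$$

To see this, scan the intervals and close a batch as soon as its terms sum to at least 2. Each closed batch sums to less than 4, and its union has excess at least 2. There are at most $D(s)$ closed batches, and the remainder sums to less than 2.

Also $D(s)\le2N$, since an interval with positive excess contains in its interior one of the at most $2N$ jumps of $n_s$.

Fix $j\ge0$, put $s=s_{j+1}$, and condition on $\xi_1$ and on $\tau\ge s_j$. The points then form a Poisson process from which the region $T<s_j$ has been removed. If $\tau<s$, Eq. (8) shows that a cell can be opened only if it has a point below height $16\kappa_J(s)$. By Eqs. (16) and (A1), the mean number of such cells at any one depth is at most

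$$\sum_J\min\{1,16\Lambda(J)\kappa_J(s)\}\le16\,[H(s)+4D(s)+2].$$

We use this for depths below $d_*=\lceil\log_2(1+Nm)\rceil$. By Eq. (11), all remaining depths together contribute at most $16[H(s)+2]$. Since $H(s)=j+1$, the openings on the event $\tau<s$ have conditional mean at most

$$16(d_*+1)\,[j+3+4D(s_{j+1})].$$

Given $\tau\ge s_j$, the variable $\xi_1-C_1(s_j)$ is a unit exponential, and $C_1(s_j)\le j$. The conditional mean of $m$ is therefore at most $M+j+1$. Jensen's inequality and $\Pr(\tau\ge s_j)=e^{-j}$ give

$$\langle P\rangle\le16\sum_{j\ge0}e^{-j}\big[2+\log_2(1+N(M+1))+\log_2(j+1)\big]\big[j+3+4D(s_{j+1})\big].$$

For $j\le N$, the first bracket is $O(\ln[N(M+2)])$. For $j>N$, we have $D(s_{j+1})<2j$, so the terms containing $\log_2(j+1)$ have a bounded sum. Finally, $\sum_je^{-j}[j+3+4D(s_{j+1})]=O(\mathcal D)$, which proves the claim.

## Appendix B: Worst-case inputs

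The upper bounds of Result 4 follow from Results 1 and 2 and from drawing all firing times directly. For the lower bounds, we may assume that the claimed orders exceed a large constant.

*Arbitrary distributions.* Let $B=\lfloor\tfrac12\sqrt{N\min(M,N)}\rfloor$. Place the clocks at the ages $2,4,\dots,2B$, with at least $\lfloor N/B\rfloor\ge N/(2B)$ at each. Spread a cumulative hazard $M/(B-1)$ uniformly over each interval $(2b+1,2b+2]$, for $b=1,\dots,B-1$. Beyond age $2B$, take a constant rate such that $H(1)=1$. Elsewhere set the rate to zero.

Then $s_1=1$. Each of the $B-1$ disjoint intervals $(2b,2b+2]$ has excess at least $NM/(2B^2)\ge2$, and moving the hazard inside it preserves $M$. By Eq. (15), at least $(B-1)/10$ calls are needed on average.

*Monotone rates.* Let $L$ be the largest integer with $(4L+1)^L\le R$, so that $L\sim\ln R/\ln\ln R$. Put $\beta=4L+1$ and $q=\lceil N/\beta^L\rceil$. For $j=1,\dots,L$, place $q\beta^{j-1}$ clocks at age $u_j=2(L-j+1)$. This uses at most $2N/(\beta-1)\le N$ clocks, and the rest have age zero.

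Take the nondecreasing rate that equals $0$ on $[0,1)$, $\beta^{1-j}$ on $[u_j-1,u_j+1)$, and $\beta$ from $u_1+1$ on. For $s\le1$ we have $H(s)=qLs$, so $s_1=1/(qL)$.

Now replace the rate on one interval $(u_j,u_j+2)$ by its average there, $\beta^{1-j}(1+\beta)/2$. The rate stays monotone, $\Lambda$ is unchanged outside the interval, and $H(s_1)$ rises by $(\beta-1)/(2L)=2$. For all these laws, $q$ clocks share the largest rate, so Eq. (2) gives $r\le N/q\le R$. The $L$ intervals are disjoint, and Eq. (15) forces at least $L/10$ calls on average.

## Appendix C: Implementation details

*Arbitrary distributions.* We store birth times in a balanced search tree with subtree sizes. This gives $b_k(u)$ in $O(\log N)$ operations.

The groups of each level are stored in a further balanced tree that records the smallest span in each subtree. The groups lying in $[u,u')$ are consecutive, so $g_h(J)$ is a range minimum and costs $O(\log N)$.

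Creating or removing a clock changes one group per level. A group that becomes too small is merged with a neighbor, and one that becomes too large is halved. Level $h$ is created or dropped, as a single group, when $N$ crosses $2^h$. An update costs $O(\log^2N)$.

Cells are kept in a heap. By Eq. (8), $P$ is bounded by a Poisson variable of mean $16Nm$, so the heap also adds only a logarithmic overhead per opening.

*Monotone rates.* A balanced tree with partial sums handles arbitrary initial ages and factors $\omega_i$, at $O(\log N)$ operations per lookup or update.

When all $\omega_i=1$ and clocks are created with age zero, we use instead a circular array of birth times, doubled when full. Slots are numbered from the end with the largest rate, and one array is kept for each direction of monotonicity. A removed clock leaves a vacant slot, which keeps its birth time and whose points have $T=\infty$.

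We ensure that at most half of every initial segment is vacant. The first slot is then occupied, and there are at most $2N$ slots. Summation by parts shows that the sum of the $C_i$ over all slots is at most $2H$. The proof of Result 2 then gives $\langle P\rangle\le3(k_*+1)$.

To maintain this condition, a newly vacated slot $p$ marks the two nearest unmarked slots at or before $p$. Each vacancy thus owns two marks that do not lie after it, and no unmarked slot separates it from them.

If two unmarked slots are not available, let $q$ be the end of the run of marked slots following $p$, with $q=p$ if there is no such run. The first $q$ slots hold at least $q-1$ marks, all owned by vacancies among them. Counting $p$, at least $q/2$ of these slots are vacant. We pack their clocks toward slot $q$, discard the vacancies and clear the marks. The $O(q)$ cost is charged to the discarded vacancies. Runs of marked slots are tracked by union–find, whose amortized cost is an inverse Ackermann function of the number of updates [19].

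Finally, we store the cell $A_k$ or $B_k$ at node $k$ of a binary tree in heap numbering. Each node records the smallest key in its subtree, so an opening at node $k$ costs $O(\log(k+1))$. There are $O(k_*)$ openings on average at nodes $k\le k_*$. By Eq. (4), there are at most $2r/k!$ on average at each later node. The mean cost of a step is therefore $O(k_*\log(k_*+1))=O(\log(2+r))$.
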